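\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{{\bf R}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\bo}{\partial\Omega}
\newcommand{\Oe}{\Omega_{\mathrm e}}

\title[The Neumann series in thermoacoustic tomography]{The Neumann series in thermoacoustic tomography without hyperbolic unique continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Stefanov and Uhlmann that the error operator of modified time reversal is a compact strict contraction once all rays have left the domain. The proof does not use Tataru's theorem or any other unique continuation result for the wave equation. The sources that lose no energy form a finite dimensional space invariant under the spatial operator, and an integration by parts shows that this space is trivial.
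\end{abstract}

\maketitle

\section{Introduction}

Thermoacoustic tomography images tissue by means of the sound it produces when it is briefly heated. The pressure is recorded on a surface around the object, and the unknown is the initial pressure inside; see the survey \cite{KK}.

We work with the model of Stefanov and Uhlmann \cite{SU}. On $\R^n$ we are given a Riemannian metric $g$ and real functions $a_1,\dots,a_n$, $c>0$ and $q\ge0$. They are smooth, and for large $|x|$ we have $g_{ij}=\delta_{ij}$, $c=1$, $a_j=q=0$. Put
\[
P=\frac{c^2}{\sqrt{\det g}}\,D_i\,g^{ij}\sqrt{\det g}\,D_j+q,\qquad D_j=-\i\partial_j+a_j.
\]
Fix $T>0$ and a bounded domain $\Omega$ with smooth boundary. A source $f$ supported in $\bar\Omega$ generates the wave
\begin{equation}\label{wave}
(\partial_t^2+P)u=0\quad\text{in $\R\times\R^n$},\qquad u(0)=f,\quad u_t(0)=0,
\end{equation}
and one wants to find $f$ from $\Lambda f=u|_{[0,T]\times\bo}$.

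Classical time reversal solves the wave equation backwards in $\Omega$ from zero data at $t=T$. It recovers $f$ in the limit $T\to\infty$, see \cite{Hr}. The main result of \cite{SU}, Theorem~1 there, is that a better choice of the data at $t=T$ turns the error into a compact operator of norm less than one. This gives an exact inversion by a Neumann series for finite $T$. The result was later extended to shorter times and discontinuous speeds \cite{SUb,QSUZ}, and to elastic media \cite{Ti,KN}.

The hard step is to show that every non-zero source loses some energy to the exterior by time $T$. In \cite{SU}, and in the later proofs known to us, one first finds a space-time region where a wave that loses no energy must vanish. One then spreads the vanishing by unique continuation across time-like surfaces, which for smooth coefficients rests on the deep theorem of Tataru \cite{Ta}, in a global form.

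The purpose of this note is to remove that step. We observe that a source that loses no energy is smooth, and that $Pf$ is then another such source, because $P$ is local and commutes with the wave equation. These sources form a finite dimensional space. If it were non-trivial, $P$ would have a compactly supported eigenfunction, and this is excluded by an elementary computation, given in full in the appendix. Apart from basic functional analysis, we quote only well-posedness and interior propagation of singularities. Both are used in \cite{SU} as well.

The reconstruction operator, the energy inequality \eqref{energy} and the use of smoothness at $t=T$ to get compactness are from \cite{SU}. Finding an eigenfunction in a finite dimensional space of invisible solutions is a device from control theory, see Rauch and Taylor \cite{RT} and especially Bardos, Lebeau and Rauch \cite{BLR}. There the solutions are observed over a time interval; we apply the device to the exterior energy at the single instant $T$. Methods from \cite{BLR} have been used for stability estimates in photoacoustics in \cite{CO}, together with Tataru's theorem. The appendix follows Carleman's method, in the spirit of Protter \cite{Pr}.

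Section~\ref{sec_complete} contains the theorem and its proof. In Section~\ref{sec_return}, which is not needed for the proof, we explain how the hypothesis on $T$ must be understood when geodesics can return to $\Omega$.

\section{Complete data}\label{sec_complete}

Functions are complex valued. For an open set $U$, let
\[
Q_U(f)=\int_U\big(g^{ij}D_if\,\overline{D_jf}+c^{-2}q|f|^2\big)\,\d\Vol,\qquad \d\Vol=\sqrt{\det g}\,\d x,
\]
be the quadratic form of $P$ in $L^2(U;c^{-2}\d\Vol)$. The energy in $U$ is
\[
E_U(u,t)=Q_U(u(t))+\int_U c^{-2}|u_t(t)|^2\,\d\Vol.
\]
The space $H_D(\Omega)$ is $H_0^1(\Omega)$ with the equivalent norm $\|f\|=Q_\Omega(f)^{1/2}$. Its elements are extended by zero to the exterior $\Oe=\R^n\setminus\bar\Omega$. Geodesics are those of the metric $c^{-2}g$ and have unit speed.

We use two textbook facts about $\partial_t^2+P$.

\smallskip
\noindent(W) \emph{Well-posedness} (see, e.g., \cite[Chapters 2 and 6]{Tay}). Compactly supported Cauchy data in $H^1(\R^n)\times L^2(\R^n)$, given at any time, determine a unique solution in $C(\R;H^1)\cap C^1(\R;L^2)$. It has constant energy, propagates with finite speed, and is smooth if the data are. Existence, uniqueness and conservation of energy also hold in $\Omega$ with zero Dirichlet condition, for data in $H_0^1(\Omega)\times L^2(\Omega)$.

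\smallskip
\noindent(S) \emph{Propagation of singularities} \cite[Theorem~26.1.1]{Ho}. If $(\partial_t^2+P)u=0$ in $\R\times\R^n$, then $\WF(u)$ is a union of null bicharacteristics. Thus the singular support of $u$ is a union of curves $\{(t,\gamma(t));\ t\in\R\}$, where $\gamma$ is a geodesic.

\smallskip
The modified time reversal of \cite{SU} is defined as follows. For $h=\Lambda f$, let $\phi\in H^1(\Omega)$ be the solution of $P\phi=0$ with boundary value $h(T)$. Solve
\begin{equation}\label{back}
\begin{gathered}
(\partial_t^2+P)v=0\quad\text{in $(0,T)\times\Omega$},\\
v|_{[0,T]\times\bo}=h,\qquad v(T)=\phi,\qquad v_t(T)=0,
\end{gathered}
\end{equation}
and set $Ah=v(0)$.

The hypothesis is that all signals from $\bar\Omega$ are outside it at time $T$:
\begin{equation}\label{exit}
\gamma(T)\notin\bar\Omega\quad\text{for every geodesic with $\gamma(0)\in\bar\Omega$}.
\end{equation}
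This holds in the non-trapping case for all $T>T(\Omega)$, where $T(\Omega)<\infty$ is the supremum of the lengths of the geodesics that begin and end in $\bar\Omega$. It is the form in which the assumption $T>T(\Omega)$ is described in the abstract of \cite{SU} and used in the proof there; see also Section~\ref{sec_return}.

\begin{theorem}[Stefanov--Uhlmann]\label{main}
Assume \eqref{exit}. Then $K=\Id-A\Lambda$ is a compact operator on $H_D(\Omega)$ with $\|K\|<1$. Consequently $\Id-K$ has a bounded inverse, and every $f\in H_D(\Omega)$ is given by the norm convergent series
\[
f=\sum_{m=0}^\infty K^mAh,\qquad h=\Lambda f.
\]
\end{theorem}

\begin{proof}
Let $u$ solve \eqref{wave} with $f\in H_D(\Omega)$. Since $u(T)-\phi\in H_0^1(\Omega)$, there is a solution $w$ in $\Omega$ with zero Dirichlet condition and Cauchy data $(u(T)-\phi,u_t(T))$ at $t=T$. Then $u-w$ is the solution of \eqref{back}, so $Kf=w(0)\in H_D(\Omega)$. The equation $P\phi=0$ says that $\phi$ is $Q_\Omega$-orthogonal to $H_0^1(\Omega)$. Hence $Q_\Omega(u(T)-\phi)\le Q_\Omega(u(T))$, and
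\begin{equation}\label{energy}
\|Kf\|^2\le E_\Omega(w,0)=E_\Omega(w,T)\le E_\Omega(u,T).
\end{equation}

We prove compactness next. By the finite speed of propagation, $u=0$ near $\{0\}\times\Oe$. Every geodesic in (S) therefore starts in $\bar\Omega$, and \eqref{exit} shows that
\begin{equation}\label{smooth}
\text{$u$ is smooth in a neighborhood of $\{T\}\times\bar\Omega$}.
\end{equation}
Thus the bounded operator
\[
R:H_D(\Omega)\to H^1(\Omega)\times L^2(\Omega),\qquad Rf=(u(T),u_t(T))|_\Omega,
\]
takes values in $H^2(\Omega)\times H^1(\Omega)$. It is bounded into that space by the closed graph theorem, so $R$ is compact by Rellich's theorem. Since $\|Kf\|\le C\|Rf\|$ by \eqref{energy}, $K$ is compact.

It remains to show that $\|K\|<1$. As $E_\Omega(u,T)$ is a bounded non-negative Hermitian form in $Rf$, there is a compact operator $B\ge0$ on $H_D(\Omega)$ with $(Bf,f)_{H_D}=E_\Omega(u,T)$. By \eqref{energy} and conservation of energy,
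\[
\|K\|^2\le\|B\|,\qquad \big((\Id-B)f,f\big)_{H_D}=E_{\Oe}(u,T)\ge0.
\]
So $\|B\|\le1$. Since $\|B\|$ is an eigenvalue of $B$, it suffices to prove that the finite dimensional space
\[
N=\ker(\Id-B)=\{f\in H_D(\Omega);\ E_{\Oe}(u,T)=0\}
\]
is trivial.

We claim that $N\subset C_0^\infty(\R^n)$ and $PN\subset N$. Let $f\in N$. Then
\begin{equation}\label{outside}
u_t(T)=0,\qquad D_ju(T)=0,\qquad qu(T)=0\qquad\text{in $\Oe$}.
\end{equation}
The equations $\partial_ju(T)=-\i a_ju(T)$ put $u(T)$ in $H^k_{\rm loc}(\Oe)$ for every $k$, by induction. Together with \eqref{smooth}, this shows that the Cauchy data at $t=T$ are smooth on all of $\R^n$. By (W), $u$ is smooth, and so is $f$. Now $Pf$ is smooth on $\R^n$ and vanishes in $\Oe$, hence on $\bo$, so $Pf\in H_D(\Omega)$. The wave generated by $Pf$ is $Pu$. Its Cauchy data $(Pu(T),Pu_t(T))$ vanish in $\Oe$ by \eqref{outside}. Therefore $Pf\in N$, as claimed.

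If $N\ne\{0\}$, the linear map $P:N\to N$ has an eigenvector. This contradicts the following lemma, which is proved in the appendix.

\begin{lemma}\label{eig}
If $f\in C_0^\infty(\R^n)$ and $Pf=\lambda f$ for a constant $\lambda$, then $f=0$.
\end{lemma}

Hence $\|K\|<1$, and the series follows from $Ah=(\Id-K)f$.
\end{proof}

\begin{remark}
Some unique continuation is contained in the theorem itself. If $f\in H_D(\Omega)$ and $Pf=\lambda f$ in $\R^n$, then $u=\cos(t\sqrt\lambda)f$, so $\Lambda f=0$ and $Kf=f$. Every proof must therefore exclude such eigenfunctions. The argument above shows that no other uniqueness statement is needed.
\end{remark}

\begin{remark}
We did not use convexity of $\Omega$, connectedness of $\Oe$, or regularity of $\phi$ beyond $H^1$. On the other hand, the argument depends on the escape of singularities. It does not replace Tataru's theorem in the separate partial data uniqueness result \cite[Theorem~2]{SU}, which allows trapping.
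\end{remark}

\section{Geodesics that return to the domain}\label{sec_return}

In \cite{SU}, $T(\Omega)$ is defined by means of the geodesics ``in $\bar\Omega$''. Suppose that no geodesic comes back after leaving $\bar\Omega$, as happens when $\Omega$ is convex and $c^{-2}g$ is Euclidean outside it. Then it makes no difference whether one takes the geodesics contained in $\bar\Omega$ or those with endpoints there. The possibility of re-entry is noted in \cite[Section~2]{OU}. The example below shows that in general one has to take it into account: if only the geodesics contained in $\bar\Omega$ are counted, then compactness, the norm bound and invertibility can all fail.

Let $n=2$, $c=1$ and $a_j=q=0$. Take $g=\d r^2+\rho(r)^2\d\theta^2$, where $\rho(r)=r$ for small and for large $r$, and $\rho=2/\pi$ on $[1,5]$. The plane then contains a flat cylinder with coordinates $x\in\R/4\mathbf Z$, $|y|<2$. Choose a smooth domain with
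\[
(0,1)\times(-\tfrac12,\tfrac12)\subset\Omega\subset(0,1)\times(-1,1),
\]
and let $T=4$. The geodesics contained in $\bar\Omega$ have length at most $\sqrt5<T$. Fix non-zero $F\in C_0^\infty(0,1)$ and $\chi\in C_0^\infty(-\frac12,\frac12)$, and set
\[
F_k(x)=k^{-1}e^{\i kx}F(x),\qquad f_k=F_k(x)\chi(y).
\]
As $k\to\infty$, $f_k\to0$ weakly in $H_D(\Omega)$, while $\|f_k\|$ has a positive limit. Consider
\[
U_k=\tfrac12\chi(y)\big(G_k(x+t)+G_k(x-t)\big)
\]
for two extensions $G_k$ of $F_k$. If $G_k$ is $4$-periodic and zero on $[1,4]$, then $U_k$ is a function on $\R\times\R^2$. If $G_k$ is odd and $2$-periodic, then $U_k$ is a function on $\R\times\Omega$ with zero boundary values. In both cases $U_k$ has Cauchy data $(f_k,0)$ at $t=0$ and at $t=4$. Also $(\partial_t^2+P)U_k=O(1/k)$ in $L^2$, uniformly in $t$, since only the term with $\chi''$ survives.

The first choice and the energy estimate show that the wave generated by $f_k$ has data $(f_k,0)+O(1/k)$ at $t=4$, in the energy norm. The same is true of $w$, because the linear map $u(T)\mapsto u(T)-\phi$ fixes $f_k$ and does not increase $Q_\Omega$. The second choice now gives $\|Kf_k-f_k\|=O(1/k)$. Thus $K$ is not compact, $\|K\|=1$, and $\Id-K$ is not invertible.

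\appendix
\section{Absence of compactly supported eigenfunctions}

Lemma~\ref{eig} is a special case of classical elliptic unique continuation \cite{Ar,Pr}. Because the support is compact, it can be proved with one weight and one multiplier, and without cut-offs.

\begin{proof}[Proof of Lemma~\ref{eig}]
After a translation, $x^1\ge0$ on $\supp f$. Set
\[
b^{ij}=g^{ij}/g^{11},\qquad L=\partial_ib^{ij}\partial_j,\qquad X=b^{1j}\partial_j,\qquad |\nabla z|^2=b^{ij}\partial_iz\,\partial_j\bar z.
\]
Then $Xx^1=1$, and the equation $Pf=\lambda f$ gives $|Lf|\le C(|\nabla f|+|f|)$. For $\mu\ge1$, put
\[
\psi=e^{\mu x^1},\qquad p=\partial_1\psi=\mu e^{\mu x^1},\qquad z=e^\psi f.
\]
Note that $Xp=\mu p$, and that $p\ge\mu$ on $\supp f$. All constants below are independent of $\mu$, and integrals are taken with respect to $\d x$. Since $e^\psi\partial_je^{-\psi}=\partial_j-p\delta_{j1}$,
\[
e^\psi Lf=Lz+p^2z-2pXz-\mu pz-(\Div X)pz,
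\]
and therefore
\begin{equation}\label{conj}
Lz+p^2z-2pXz-\mu pz=O\big(|\nabla z|+p|z|\big).
\end{equation}
Let
\[
M=\int\big(p^{-1}|\nabla z|^2+p|z|^2\big).
\]
Multiply \eqref{conj} by $-2p^{-1}X\bar z$, integrate, and take the real part. The right-hand side gives $O(M)$. On the left we integrate by parts, using
\[
2\Re\big(b^{ij}\partial_jz\,\partial_i(X\bar z)\big)=X|\nabla z|^2+O(|\nabla z|^2).
\]
The four terms give, in order,
\begin{align*}
-2\Re\int p^{-1}Lz\,X\bar z&=\int p^{-1}X|\nabla z|^2-2\mu\int p^{-1}|Xz|^2+O(M)\\
&=\mu\int p^{-1}|\nabla z|^2-2\mu\int p^{-1}|Xz|^2+O(M),\\
-2\Re\int pz\,X\bar z&=-\int pX|z|^2=\mu\int p|z|^2+O(M),\\
4\Re\int Xz\,X\bar z&=4\int|Xz|^2,\\
2\mu\Re\int z\,X\bar z&=-\mu\int(\Div X)|z|^2=O(M),
\end{align*}
where the last line uses $\mu\le p$. Adding them, we get
\[
\mu M+\int\Big(4-\frac{2\mu}{p}\Big)|Xz|^2\le CM.
\]
The integral is non-negative. Taking $\mu>C$ yields $M=0$, so $f=0$.
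\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} (9) 36 (1957), 235--249.

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.

\bibitem{CO} O. Chervova and L. Oksanen, Time reversal method with stabilizing boundary conditions for photoacoustic tomography, arXiv:1605.07817.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.

\bibitem{Hr} Y. Hristova, Time reversal in thermoacoustic tomography---an error estimate, \emph{Inverse Problems} 25 (2009), 055008.

\bibitem{KN} V. Katsnelson and L. V. Nguyen, On the convergence of the time reversal method for thermoacoustic tomography in elastic media, arXiv:1707.05822.

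\bibitem{KK} P. Kuchment and L. Kunyansky, Mathematics of photoacoustic and thermoacoustic tomography, arXiv:0912.2022.

\bibitem{OU} L. Oksanen and G. Uhlmann, Photoacoustic and thermoacoustic tomography with an uncertain wave speed, \emph{Math. Res. Lett.} 21 (2014); arXiv:1307.1618.

\bibitem{Pr} M. H. Protter, Unique continuation for elliptic equations, \emph{Trans. Amer. Math. Soc.} 95 (1960), 81--91.

\bibitem{QSUZ} J. Qian, P. Stefanov, G. Uhlmann and H. Zhao, An efficient Neumann series-based algorithm for thermoacoustic and photoacoustic tomography with variable sound speed, \emph{SIAM J. Imaging Sci.} 4 (2011), 850--883.

\bibitem{RT} J. Rauch and M. Taylor, Exponential decay of solutions to hyperbolic equations in bounded domains, \emph{Indiana Univ. Math. J.} 24 (1974), 79--86.

\bibitem{SU} P. Stefanov and G. Uhlmann, Thermoacoustic tomography with variable sound speed, \emph{Inverse Problems} 25 (2009), 075011; arXiv:0902.1973.

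\bibitem{SUb} P. Stefanov and G. Uhlmann, Thermoacoustic tomography arising in brain imaging, \emph{Inverse Problems} 27 (2011), 045004.

\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, \emph{Comm. Partial Differential Equations} 20 (1995), 855--884.

\bibitem{Tay} M. E. Taylor, \emph{Partial Differential Equations I: Basic Theory}, Springer, 1996.

\bibitem{Ti} J. Tittelfitz, Thermoacoustic tomography in elastic media, \emph{Inverse Problems} 28 (2012), 055004.

\end{thebibliography}

\end{document}
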